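# A short elementary proof of the stochastic Borell–Brascamp–Lieb inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pivovarov and Rebollo Bueno proved that the integral of the sup-convolution of two random $s$-concave functions decreases stochastically under symmetric decreasing rearrangement. We give a short proof from Fubini's theorem and three facts about intervals. It treats all $s$ at once. It quotes no rearrangement inequality, no result on shadow systems, no convergence theorem for symmetrizations, and no form of the Brunn–Minkowski inequality.

## 1. Introduction

### The theorem

Write $|E|$ for Lebesgue measure and $E^*$ for the open ball centred at the origin with $|E^*|=|E|$. The symmetric decreasing rearrangement $f^*$ of an integrable function $f\ge0$ is determined by $\{f^*>z\}=\{f>z\}^*$ for $z>0$.

Fix $s\in\mathbb R$ and $\lambda\in(0,1)$. For $r>0$ put
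$$\varphi(r)=r^s/s\quad(s\neq0),\qquad \varphi(r)=\log r\quad(s=0).$$
We use only that $\varphi$ is continuous and strictly increasing. A function $f:\mathbb R^n\to[0,\infty)$ is *$s$-concave* if $\{f>0\}$ is convex and $\varphi\circ f$ is concave on it. Its level sets $\{f>z\}$ are then convex.

The $s$-mean of $a,b>0$ is $\mathcal M^s_\lambda(a,b)=\varphi^{-1}\big(\lambda\varphi(a)+(1-\lambda)\varphi(b)\big)$, and $\mathcal M^s_\lambda(a,b)=0$ if $ab=0$. The sup-convolution is
$$(f\star_{\lambda,s} g)(v)=\sup\{\mathcal M^s_\lambda(f(p),g(q)) : v=\lambda p+(1-\lambda)q\}.$$

Suppose $0<\int f<\infty$. Sample $(X_1,Z_1),\dots,(X_N,Z_N)$ independently and uniformly from $\{(x,z):0<z<f(x)\}$. Let $[f]_N$ be the least $s$-concave function with $[f]_N(X_i)\ge Z_i$ for all $i$. It vanishes outside $\operatorname{conv}\{X_1,\dots,X_N\}$, and on that set
$$\varphi\big([f]_N(p)\big)=\max\Big\{\sum_i a_i\varphi(Z_i) : a\in\Delta_N,\ \sum_i a_iX_i=p\Big\},\tag{1}$$
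where $\Delta_N=\{a\in[0,1]^N:\sum a_i=1\}$. The samples defining $[f]_N$ and $[g]_M$ are independent.

**Theorem.** *Let $f,g:\mathbb R^n\to[0,\infty)$ have finite positive integrals and convex level sets $\{f>z\}$, $\{g>z\}$ for all $z>0$. For all $s\in\mathbb R$, $\lambda\in(0,1)$, $N,M\ge1$ and $\alpha>0$,*
$$\mathbb P\Big(\int_{\mathbb R^n}[f]_N\star_{\lambda,s}[g]_M>\alpha\Big)\ \ge\ \mathbb P\Big(\int_{\mathbb R^n}[f^*]_N\star_{\lambda,s}[g^*]_M>\alpha\Big).$$

Theorem 1.1 of Pivovarov and Rebollo Bueno [PR2] is the case where $f,g$ are $s$-concave, $s>-1/n$ and $N,M>n+1$.

*A note on the definition.* For $s<0$, the introduction of [PR2] prints $\inf z^{1/s}$ where $(\inf z)^{1/s}$ is needed, and describes $[f]_N$ as a minorant. Read literally, that formula would make $[f]_N^s$ concave rather than convex. In Section 6 and the main proof of [PR2], the epigraph of $[f]_N^s$ is the convex hull of the upward rays from the points $(X_i,Z_i^s)$. That is exactly (1).

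### Previous proofs

Paouris and Pivovarov [PP2] proved the analogous inequality for Minkowski sums of random polytopes. Pivovarov and Rebollo Bueno treated $s=0$ in [PR1], using bodies of revolution in growing dimension.

Their proof of the general theorem [PR2] is the only one I know of. Following Rinott [Ri], it writes the integral as a weighted measure of an epigraph or a hypograph, in three cases according to the sign of $s$. It represents these sets by $\mathcal M$-addition [GHW] and applies the Rogers–Shephard theorem on linear parameter systems [RS]. The probabilistic comparison is then supplied by Christ's form [C] of the Rogers–Brascamp–Lieb–Luttinger rearrangement inequality [Ro, BLL]. Marín Sola [MS] later proved related inequalities by working with level sets, using the same tools.

### What is new

The contribution is the proof. The wider range of parameters is a by-product.

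The argument in [PR2] does not exploit the concavity of $f$ and $g$, and it calls on a rearrangement theorem for arbitrary measurable functions. We use concavity once: given the heights $Z_i$, each $X_i$ is uniform in a convex set. If the points are confined to parallel lines, their positions therefore range over a box. On that box the integral of the sup-convolution is an explicit seminorm. The comparison becomes a single inclusion of sets, (5) below.

The three facts about intervals are these:

- A union of intervals of given lengths is smallest when they are concentric (Lemma 1).
- The overlap of two intervals of given lengths is largest when they are concentric (Lemma 2).
- For compact convex $P$, the length of the interval $\{\langle c,t\rangle:c\in P\}$ is a seminorm in $t$ (Step 2).

Sections 2 and 3 contain the whole proof. Section 4 compares it with the earlier one and credits the classical ideas it draws on.

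## 2. Two lemmas on chords

Fix a unit vector $\theta\in\mathbb R^d$. The *chord* of a Borel set $E$ over $y\in\theta^\perp$ is $E_y=\{t\in\mathbb R:y+t\theta\in E\}$. By Fubini's theorem, $|E|=\int_{\theta^\perp}|E_y|\,dy$. (If $d=1$, the single point of $\theta^\perp$ has mass one.)

The *Steiner symmetral* $S_\theta K$ of a compact convex set $K$ is the set with chords
$$(S_\theta K)_y=\tfrac12(K_y-K_y).$$
So each nonempty chord is replaced by the centred interval of the same length. The set $S_\theta K$ is compact and convex, being a linear image of the compact convex set $\{(y,a,b):a,b\in K_y\}$. The map $S_\theta$ preserves volume and inclusion, and it fixes centred balls.

**Lemma 1.** *If $A\subset\mathbb R^m$ is compact and convex, then $|\tfrac12(A-A)|\ge|A|$.*

*Proof.* The chord of $A-A$ over $w$ is the union of the intervals $A_y-A_{y'}$, over all pairs of nonempty chords with $y-y'=w$. Replacing $A$ by $S_\theta A$ keeps the length $|A_y|+|A_{y'}|$ of each of these intervals and makes them concentric. Hence
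$$|S_\theta A-S_\theta A|\le|A-A|.$$
Let $A'=S_{e_m}\cdots S_{e_1}A$. Each $S_{e_j}$ creates symmetry in $e_j^\perp$ and preserves symmetry in the other coordinate hyperplanes. So $A'=-A'$, and $|A-A|\ge|A'-A'|=|2A'|=2^m|A|$. ∎

For a convex body $K$, that is, a compact convex set of positive volume, put $\delta(K)=|K\setminus K^*|$.

**Lemma 2.** *Let $K$ be a convex body in a closed centred ball $D\subset\mathbb R^n$. Then $\delta(S_\theta K)\le\delta(K)$ for every $\theta$, and for some $\theta$,*
$$\delta(S_\theta K)\le\delta(K)-\frac{\delta(K)^2}{|2D|}.$$

*Proof.* Put $B=K^*$, $U=K\setminus B$ and $V=B\setminus K$. Then $U,V\subset D$ and $|U|=|V|=\delta(K)$. Let $v$ be any multiple of $\theta$. The chords of $S_\theta K$ and $B$ are centred intervals, so
$$
\begin{aligned}
|(S_\theta K\setminus B)_y|=\big(|K_y|-|B_y|\big)_+&=|U_y|-\min\{|U_y|,|V_y|\}\\
&\le|U_y|-\big|\big((U+v)\cap V\big)_y\big|.
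\end{aligned}
$$
Integrating over $y$ gives
$$\delta(S_\theta K)\le\delta(K)-|(U+v)\cap V|,$$
which proves the first claim. The function $v\mapsto|(U+v)\cap V|$ on $\mathbb R^n$ vanishes outside $2D$ and has integral $|U||V|=\delta(K)^2$. It is therefore at least $\delta(K)^2/|2D|$ at some $v\ne0$. Take $\theta$ parallel to this $v$. ∎

## 3. Proof of the theorem

### Step 1. Fix the heights

Let $m=N+M$. List the sample points as $(x_i,z_i)$, $1\le i\le m$. They lie under the graph of $f_i$, where $f_i=f$ for $i\le N$ and $f_i=g$ for $i>N$. For $c\in\mathbb R^m$ write $xc=\sum c_ix_i$. Define the compact convex sets
$$C=\lambda\Delta_N\times(1-\lambda)\Delta_M,\qquad C_{z,r}=\Big\{c\in C:\sum_i c_i\varphi(z_i)\ge\varphi(r)\Big\}\quad(r>0).$$

Let $h=[f]_N\star_{\lambda,s}[g]_M$. Substituting (1) into the definition of $\star_{\lambda,s}$ shows that $h$ vanishes outside $xC$, and that on $xC$,
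$$\varphi(h(v))=\max\Big\{\sum_i c_i\varphi(z_i):c\in C,\ xc=v\Big\}.$$
Thus $\{h\ge r\}=xC_{z,r}$, and
$$\int h=F_z(x):=\int_0^\infty|xC_{z,r}|\,dr.\tag{2}$$
This is finite, since $C_{z,r}$ is empty for $r>\max z_i$. It is Borel in $(x,z)$, since compactness of $C$ makes $v\in xC_{z,r}$ a closed condition on $(x,z,r,v)$.

For Borel sets $K_1,\dots,K_m\subset\mathbb R^n$ put
$$\Lambda_z(K_1,\dots,K_m)=\big|\{x\in K_1\times\dots\times K_m:F_z(x)\le\alpha\}\big|.$$
By Fubini's theorem,
$$\mathbb P\Big(\int h\le\alpha\Big)=\frac1{(\int f)^N(\int g)^M}\int_{(0,\infty)^m}\Lambda_z\big(\{f_1>z_1\},\dots,\{f_m>z_m\}\big)\,dz.$$
Passing to $f^*,g^*$ keeps the prefactor and replaces each $K_i=\{f_i>z_i\}$ by $K_i^*$. So it suffices to prove, for fixed $z$, that
$$\Lambda_z(K_1,\dots,K_m)\le\Lambda_z(K_1^*,\dots,K_m^*).\tag{3}$$

Each $K_i$ is convex and has finite volume. If one has volume zero, both sides vanish. Otherwise each contains a ball, and so is bounded, because the convex hull of a ball and a distant point has large volume. Taking closures changes the $K_i$ by null sets, so we may assume that they are convex bodies. From now on we drop the subscript $z$.

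### Step 2. One symmetrization

We claim that for every unit vector $\theta$ and all convex bodies $K_i$,
$$\Lambda(K_1,\dots,K_m)\le\Lambda(S_\theta K_1,\dots,S_\theta K_m).\tag{4}$$

Fix $y_1,\dots,y_m\in\theta^\perp$. For $t\in\mathbb R^m$ put $x_i=y_i+t_i\theta$ and $\Phi(t)=F(x)$. Since $xc=yc+\langle c,t\rangle\theta$, the chord of $xC_r$ over $w\in\theta^\perp$ is
$$\{\langle c,t\rangle:c\in P_{r,w}\},\qquad\text{where } P_{r,w}=\{c\in C_r:yc=w\}.$$
The set $P_{r,w}$ is compact, convex and independent of $t$. By (2),
$$\Phi(t)=\int_0^\infty\!\int_{\theta^\perp}\ \max_{c,c'\in P_{r,w}}\langle c-c',t\rangle\ dw\,dr,$$
with integrand $0$ when $P_{r,w}$ is empty. The integrand is a seminorm in $t$. Hence $\Phi$ is a finite seminorm on $\mathbb R^m$, and in particular it is continuous.

The conditions $x_i\in K_i$ say that $t$ lies in the box $Q=\prod_i(K_i)_{y_i}$, which may be empty. The conditions $x_i\in S_\theta K_i$ say that $t\in\frac12(Q-Q)$. The set $A=\{t\in Q:\Phi(t)\le\alpha\}$ is compact and convex, and the triangle inequality gives
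$$\tfrac12(A-A)\ \subset\ \{t\in\tfrac12(Q-Q):\Phi(t)\le\alpha\}.\tag{5}$$
By Lemma 1, the set on the right has volume at least $|A|$. Integrating over $y_1,\dots,y_m$ proves (4).

### Step 3. Repeat

Choose a closed centred ball $D$ containing all the $K_i$, and let $\varepsilon>0$. As long as one of the bodies has $\delta\ge\varepsilon$, symmetrize all of them in the direction that Lemma 2 provides for that body. The bodies stay in $D$ and keep their volumes. By (4), $\Lambda$ does not decrease.

By Lemma 2, each step lowers the sum of the $m$ values of $\delta$ by at least $\varepsilon^2/|2D|$. So the process stops after finitely many steps, at bodies $L_i\subset D$ with $|L_i\setminus K_i^*|<\varepsilon$. The part of $\prod L_i$ outside $\prod K_i^*$ has volume at most $m\varepsilon|D|^{m-1}$. Therefore
$$\Lambda(K_1,\dots,K_m)\le\Lambda(L_1,\dots,L_m)\le\Lambda(K_1^*,\dots,K_m^*)+m\varepsilon|D|^{m-1}.$$
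Letting $\varepsilon\to0$ proves (3), and with it the theorem. ∎

## 4. Comparison and credit

The largest saving is the removal of the rearrangement theorem. Its standard proof (see [BLL] and [PP2, §3]) approximates measurable sets by finite unions of intervals and symmetric convex sets by intersections of slabs. It slides and merges the intervals inductively, using Brunn's concavity theorem at each stage. It then needs an $L^1$ convergence theorem for Steiner symmetrizations.

| Used in [PR2], directly or through that theorem | Replaced here by |
|---|---|
| Three weighted measures, epigraphs and hypographs, $\mathcal M$-addition of rays and segments | Formula (2) |
| Linear parameter systems and the Rogers–Shephard theorem | The formula for $\Phi$ |
| Approximation by intervals and slabs, and the sliding induction | Inclusion (5) |
| Brunn's concavity theorem | Lemma 1, which takes $m$ symmetrizations and no limit |
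| Convergence of Steiner symmetrizations of measurable functions | Lemma 2, an averaging argument with no selection theorem |

This is still a proof by Steiner symmetrization, and its ingredients have classical sources.

- Fixing the heights is from [PR1, PR2].
- Writing random convex sets as linear images $xC$ is due to Paouris and Pivovarov [PP1]. Slices and level sets are indexed by sets of coefficients in [PR2, Proposition 5.1] and [MS, Lemma 3.1].
- Convexity of chord lengths is the idea behind [RS] and Groemer's theorem [G].
- Inclusion (5) is Anderson's argument [A] in its simplest case. For random polytopes in a convex body, compare Giannopoulos and Tsolomitis [GT].
- Lemma 1 is a well-known special case of the Brunn–Minkowski inequality. Its proof follows the usual proof of the isodiametric inequality.
- Choosing a direction by overlapping a translate of $K\setminus K^*$ with $K^*\setminus K$ goes back to [BLL]. Keeping track of the size of the overlap makes compactness unnecessary. For other quantitative convergence arguments, see [BF, FS].

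The rearrangement theorem also applies to functions whose level sets are not convex. Such functions lie outside the theorem of [PR2] and are not treated here.
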